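\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the Erd\H{o}s-P\'osa property\\ for long cycles through prescribed vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bruhn, Joos and Schaudt showed that a graph with a prescribed vertex set $S$ has either $k$ disjoint cycles of length at least $\ell$ that meet $S$, or a set of $O(\ell\cdot k\log k)$ vertices that hits all such cycles. We give a proof of about one page. It rests on a single rerouting step and on the classical Erd\H os-P\'osa theorem for graphs of maximum degree~$4$.

In a separate section we use the same idea to lower the bound to the optimal $O(k(\ell+\log k))$, as conjectured by these authors.
\end{abstract}

\section{Introduction}

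A graph cannot have $k$ disjoint cycles if fewer than $k$ vertices meet all of its cycles. The converse is false, but Erd\H os and P\'osa found that it fails only by a logarithmic factor.

\begin{theorem}[Erd\H os and P\'osa~\cite{EP65}]\label{thm:ep}
In every graph without $k$ disjoint cycles, some set of $O(k\log k)$ vertices meets all cycles.
\end{theorem}

Similar statements hold for many restricted kinds of cycles, two of which concern us here. For cycles of length at least $\ell$, Fiorini and Herinckx~\cite{FH14} obtained a hitting set of size $O(\ell\cdot k\log k)$, improving on Birmel\'e, Bondy and Reed~\cite{BBR07}. For \emph{$S$-cycles}, that is, cycles that meet a given vertex set $S$, Kakimura, Kawarabayashi and Marx~\cite{KKM11} gave a bound in terms of $k$, which Pontecorvi and Wollan~\cite{PW12} reduced to $O(k\log k)$. The following theorem imposes both restrictions at once.

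\begin{theorem}[Bruhn, Joos and Schaudt~\cite{BJS18}]\label{thm:main}
Let $G$ be a graph, let $S\subseteq V(G)$, and let $k,\ell$ be positive integers. Then
\begin{enumerate}[\rm (a)]
\item $G$ has $k$ disjoint $S$-cycles of length at least $\ell$, or
\item some set $X$ of $O(\ell\cdot k\log k)$ vertices meets every $S$-cycle of length at least~$\ell$.
\end{enumerate}
\end{theorem}

The purpose of this article is to give a much simpler proof of Theorem~\ref{thm:main}. It consists of Lemma~\ref{lem:rank} and Section~\ref{sec:proof}.

The new proof is also flexible enough to give more. With two further known results, it leads to the bound conjectured in~\cite{BJS18}.

\begin{theorem}\label{thm:tight}
Theorem~\ref{thm:main} remains true with $|X|=O(k(\ell+\log k))$.
\end{theorem}

This is shown in Section~\ref{sec:tight}, which is not needed for Theorem~\ref{thm:main}.

\medskip
Let us mention the closest work since~\cite{BJS18}. Mousset, Noever, \v Skori\'c and Weissenberger~\cite{MNSW17} proved Theorem~\ref{thm:tight} for $S=V(G)$ and asked whether their result extends to $S$-cycles. Ahn and Kwon~\cite{AK26} treated induced packings of long $S$-cycles, with a larger polynomial bound, by means of a refined ear decomposition. Chudnovsky et al.~\cite{CDJ26} considered long cycles that are far apart. We are not aware of an earlier proof of Theorem~\ref{thm:main} that is simpler than the original one, nor of an earlier proof of Theorem~\ref{thm:tight}.

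\section{Preliminaries and short discussion}

Graphs are finite and simple, logarithms have base~$2$, and all constants hidden by $O(\cdot)$ are absolute. A cycle is \emph{long} if its length is at least $\ell$, and \emph{short} otherwise. For other terms see Diestel~\cite{Die10}.

We write $r(H)$ for the dimension of the cycle space of a graph $H$. It equals $|E(H)|-|V(H)|$ plus the number of components, and also the least number of edges whose deletion leaves a forest. A \emph{branch vertex} is a vertex of degree at least~$3$. If $H$ has minimum degree at least~$2$, then its set $B$ of branch vertices satisfies
\begin{equation}\label{eq:branch}
|B|\le\sum_{v\in V(H)}(\deg_H(v)-2)=2\big(|E(H)|-|V(H)|\big)\le 2r(H).
\end{equation}

We need Theorem~\ref{thm:ep} only in the following weak form.

\begin{lemma}\label{lem:rank}
If $H$ has maximum degree at most $4$ and does not have $k$ disjoint cycles, then $r(H)=O(k\log k)$.
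\end{lemma}
\begin{proof}
Delete the at most four edges at each vertex of the set given by Theorem~\ref{thm:ep}. What remains is a forest.\footnote{The standard direct argument is not much longer. Let $r=r(H)\ge1$ and repeatedly discard vertices of degree at most~$1$. Now either some component is a cycle, or by~\eqref{eq:branch} we have a subdivision of a multigraph with minimum degree at least~$3$ and at most $2r$ vertices. Such a multigraph has a cycle of length at most $2\log(2r)$; see~\cite[Section~1.3]{Die10}. In both cases there is a cycle whose deletion lowers the dimension by at most $8\log(2r)$. After fewer than $k$ such deletions no cycle is left. So $r\le 8k\log(2r)$, which gives $r=O(k\log k)$.}
\end{proof}

Our starting point is the strategy of Simonovits~\cite{Sim67}, which also underlies \cite{BJS18,FH14,MNSW17,PW12}. One looks for a subgraph of bounded degree, called a frame in~\cite{BJS18}, all of whose cycles are of the desired kind. A large frame contains many disjoint cycles, and a small frame that cannot be extended points to a hitting set.

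The difficulty lies in extending the frame. A new long $S$-cycle may weave in and out of it so that none of its ears can safely be added. Bruhn, Joos and Schaudt overcome this with pendant cycles, a lexicographic score, a hitting set made of three kinds of neighbourhoods, and an analysis of the ways in which the new cycle can meet the frame.

We never look at how the new cycle meets the frame. We add all of it, reserve $\ell$ consecutive vertices on it that future cycles must avoid, and let the \emph{older} cycles give way. The point is to read the cycles in reverse order: the reserved path of each cycle is untouched by the newer ones, so it lies on a single ear of their union. As in~\cite{AK26}, we allow vertices of degree~$4$.

\section{The proof}\label{sec:proof}

Let $(C_1,P_1),\dots,(C_m,P_m)$, with $m\ge0$, be a sequence in which $C_i$ is a cycle of $G$ and $P_i\subseteq C_i$ is a path with at least one vertex. Put
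\[
H_i=C_i\cup\dots\cup C_m\qquad\text{and}\qquad H=H_1,
\]
where $H_{m+1}$ is empty. We call the sequence a \emph{frame} if
\begin{itemize}
\item $P_i$ is disjoint from $H_{i+1}$ for every $i$; and
\item $H$ has maximum degree at most $4$.
\end{itemize}
Throughout, $B$ denotes the set of branch vertices of $H$.

Each $C_i$ has an edge, incident with $P_i$, that lies in no later cycle. Hence $C_1,\dots,C_m$ are linearly independent, and $m\le r(H)$. With~\eqref{eq:branch} and Lemma~\ref{lem:rank} we obtain:
\begin{equation}\label{eq:count}
\text{if $H$ does not have $k$ disjoint cycles, then $m+|B|=O(k\log k)$.}
\end{equation}
Adding a cycle to $H$ raises each degree by at most~$2$. Therefore:
\begin{equation}\label{eq:extend}
\begin{minipage}{0.8\textwidth}
if a cycle $C$ avoids $B$ and $P_1,\dots,P_m$, then appending $(C,P)$, for any path $P\subseteq C$, results in a frame.
\end{minipage}
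\end{equation}

A frame is \emph{pruned} if for every cycle $D$ of $H$ there is an $i$ with $P_i\subseteq D\subseteq H_i$.

\begin{lemma}\label{lem:prune}
Every frame can be turned into a pruned frame with the same paths $P_1,\dots,P_m$, in such a way that each $H_i$ is replaced by a subgraph of itself.
\end{lemma}
\begin{proof}
Among all frames that can be obtained in this way, take one that minimises $\sum_i|E(H_i)|$. Let $D$ be a cycle of $H$, and let $i$ be largest with $D\subseteq H_i$. Then $D$ has an edge $e$ that lies in $C_i$ but not in $H_{i+1}$. Since $P_i$ is disjoint from $H_{i+1}$, all its vertices have degree~$2$ in $H_i$. So $D$ either contains $P_i$, as desired, or is disjoint from it.

Suppose the latter. Then $e$ is an edge of the path $C_i-V(P_i)$. Replace $e$ in this path by $D-e$, and shorten the resulting walk to a path with the same ends. This path avoids $P_i$ and $e$, and so it extends through $P_i$ to a cycle $C_i'$ with $P_i\subseteq C_i'\subseteq H_i-e$. Substitute $C_i'$ for $C_i$. None of $H_1,\dots,H_m$ gains a vertex or an edge, so we still have a frame, while $H_i$ loses $e$. This contradicts minimality.
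\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a path \emph{good} if it has exactly $\ell$ vertices and meets $S$. A cycle is a long $S$-cycle if and only if it contains a good path.

Choose a frame in which all $P_i$ are good, with $m$ as large as possible; there is a maximum since the $P_i$ are disjoint. By Lemma~\ref{lem:prune} we may take it to be pruned. Then every cycle of $H$ contains a good path. If $H$ has $k$ disjoint cycles, we thus have~(a). Otherwise, by~\eqref{eq:count}, the set
\[
X=B\cup V(P_1)\cup\dots\cup V(P_m)
\]
has size at most $|B|+\ell m=O(\ell\cdot k\log k)$. A long $S$-cycle in $G-X$ could be appended to the frame together with one of its good paths, by~\eqref{eq:extend}. As $m$ is maximum, there is no such cycle, and we have~(b).
\end{proof}

\section{The optimal bound}\label{sec:tight}

We now turn to Theorem~\ref{thm:tight}, for which we use two known results. For a vertex set $Y$, a \emph{$Y$-path} is a path with at least one edge that has its ends, but no inner vertex, in $Y$. The first result is a special case of a theorem on group-labelled graphs.

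\begin{theorem}[Chudnovsky et al.~\cite{CGG06}]\label{thm:paths}
Let the edges of a graph be labelled with elements of a vector space over $\mathbb F_2$, and call a path \emph{non-zero} if its labels have a non-zero sum. For every vertex set $Y$ and every $N\ge1$, there are $N$ disjoint non-zero $Y$-paths or at most $2N-2$ vertices that meet all non-zero $Y$-paths.
\end{theorem}

The second is the Moore bound for average degree $5/2$. Two parallel edges count as a cycle.

\begin{theorem}[Alon, Hoory and Linial~\cite{AHL02}]\label{thm:moore}
There is a constant $c$ such that, for $p\ge2$, every multigraph with at most $p$ vertices and at least $5p/4$ edges has a cycle of length at most $c\log p$.
\end{theorem}

For the rest of this section, let $\ell\ge3$ and suppose that $G$ does not have $k$ disjoint long $S$-cycles. As in~\cite{MNSW17}, we begin by removing cycles of medium length. A maximal set of disjoint $S$-cycles with lengths between $\ell$ and $3\ell$ covers fewer than $3\ell k$ vertices, which we can afford to delete. So we may assume that
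\begin{equation}\label{eq:gap}
\text{every long $S$-cycle has length greater than $3\ell$.}
\end{equation}

First we rerun the proof of Theorem~\ref{thm:main} to obtain a hitting set that consists mostly of short $S$-cycles.

\begin{lemma}\label{lem:cover}
There are disjoint short $S$-cycles $R_1,\dots,R_n$ and a vertex set $Z$, with $n+|Z|=O(k\log k)$, such that every long $S$-cycle meets $Z$ or some $R_j$.
\end{lemma}
\begin{proof}
Consider frames together with graphs $R_1,\dots,R_m$, each of which is empty or a short $S$-cycle. Let $G_i$ arise from $G$ by deleting the vertices of $P_h\cup R_h$ for all $h<i$. We require for every $i\le m$ that
\begin{enumerate}[\rm (i)]
\item $H_i\cup R_i\subseteq G_i$;
\item $P_i$ meets $S$ and is contained in no short cycle of $G_i$; and
\item at most one vertex of $P_i$ lies outside $R_i$.
\end{enumerate}
Choose $m$ as large as possible, and prune the frame by Lemma~\ref{lem:prune}, which preserves (i)--(iii). By (i) and (ii), every cycle of $H$ is a long $S$-cycle, so~\eqref{eq:count} applies. Let $Z$ consist of $B$ and the at most $m$ exceptional vertices from~(iii).

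Suppose that a long $S$-cycle $C$ avoids $Z$ and all $R_i$. Then $C\subseteq G_{m+1}$. Let $P\subseteq C$ be a shortest path that starts in $S$ and is contained in no short cycle of $G_{m+1}$; any path in $C$ that starts in $S$ and has $\ell$ vertices is a candidate. If $P$ is a single vertex, let $R_{m+1}$ be empty. Otherwise, let $R_{m+1}$ be a short cycle of $G_{m+1}$ that contains $P$ minus its last vertex. By~\eqref{eq:extend} we can append $(C,P)$, contrary to the choice of $m$. Thus $Z$ and the non-empty $R_i$ are as required.
\end{proof}

Next we colour the edges of $G$. Two distinct edges get the same colour if and only if there is a sequence of short $S$-cycles, consecutive ones sharing an edge, such that one of the two edges lies in the first cycle and the other in the last. In particular, every short $S$-cycle is monochromatic.

\begin{lemma}\label{lem:colour}
No long $S$-cycle is monochromatic.
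\end{lemma}
\begin{proof}
Otherwise let $C$ be a shortest monochromatic long $S$-cycle, and let $d$ denote distance in $C$. Pick $s\in S\cap V(C)$ and $v\in V(C)$ with $d(s,v)=\lfloor|C|/2\rfloor$, and let $e$ and $f$ be edges of $C$ at $s$ and $v$, respectively.

Suppose that a short cycle through $e$ shares an edge with a short cycle through an edge $g$. Their union is $2$-connected and has fewer than $2\ell$ vertices. It therefore contains a cycle through $e$ and $g$, which is an $S$-cycle and thus short by~\eqref{eq:gap}. Applying this repeatedly along a sequence of short $S$-cycles from $e$ to $f$, we find a short cycle through $e$ and $f$. It contains a $v$--$s$ path $Q$ of length less than $\ell/2$, which has the colour of $C$.

Let $v=x_0,x_1,\dots$ be the vertices of $C$ on $Q$, in their order along $Q$, and let $x_q$ be the first with $d(s,x_q)<\ell$. We claim that for $i<q$ the path $x_iQx_{i+1}$ has length at least $d(x_i,x_{i+1})$. This is clear if it is an edge of $C$. If not, then together with an $x_i$--$x_{i+1}$ arc of $C$ that contains $s$ it forms a monochromatic $S$-cycle of length at least $d(s,x_i)\ge\ell$. By the choice of $C$, the other arc is no longer than $x_iQx_{i+1}$, which proves the claim.

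Summing over $i$ gives $d(v,x_q)<\ell/2$. Hence $\lfloor|C|/2\rfloor<\ell-1+\ell/2$, contrary to~\eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Take $R_1,\dots,R_n$ and $Z$ from Lemma~\ref{lem:cover}, and let $Y$ be the union of the vertex sets of the $R_j$. Give each vertex of $R_j$ the colour of the edges of $R_j$. A $Y$-path is \emph{plain} if its edges and its two ends all have the same colour, and \emph{mixed} otherwise. Note that the edges of the $R_j$ are plain.

We express this by labels. Take a vector space over $\mathbb F_2$ with a basis vector $[v,\alpha]$ for every vertex $v$ and colour $\alpha$. Label an edge $uv$ of colour $\alpha$ with $[u,\alpha]+[v,\alpha]$, and add $[y,\beta]$ for each end $y$ of the edge that lies in $Y$, where $\beta$ is the colour of $y$. Along a $Y$-path, every vertex $v$ contributes $[v,\alpha]+[v,\beta]$. Here $\alpha,\beta$ are the colours of the two edges at $v$ if $v$ is an inner vertex, and the colours of $v$ and its edge if $v$ is an end. So the non-zero $Y$-paths are exactly the mixed ones.

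Put $N=\lceil Ak(\ell+\log k)\rceil$ and $L=c\log(2N)$. Since $n=O(k\log k)$ and $L=O(\log A+\ell+\log k)$, we can choose the absolute constant $A$ so large that
\begin{equation}\label{eq:N}
n+3k(L+\ell)\le N/2.
\end{equation}
We consider the two outcomes of Theorem~\ref{thm:paths} in turn.

\medskip
Suppose first that there are $N$ disjoint mixed $Y$-paths. Delete one edge from each $R_j$, and call the subpaths of the resulting path between consecutive ends of the $N$ paths \emph{segments}. Let $M$ be the multigraph whose vertices are the $2N$ ends, and whose edges are the $N$ paths and the segments. It has maximum degree at most~$3$ and at least $3N-n$ edges, and $G$ contains a subdivision of it. The \emph{height} of a vertex of $M$ is the index $j$ of the cycle $R_j$ containing it. The height of a cycle of $M$ is the greatest height of its vertices.

We choose cycles greedily, in a way reminiscent of the greedy construction of spanners~\cite{ADD93}. For $t=1,\dots,k$, let $D_t$ be a cycle of least height among those of length at most $L$ in what is left of $M$. Let $j_t$ be its height, and delete the vertices of $D_t$ as well as all vertices of height $j_t$. Each round deletes at most $L+\ell$ vertices. By~\eqref{eq:N} at least $5N/2$ edges always remain, so $D_t$ exists by Theorem~\ref{thm:moore}. Our choice ensures that $j_1<\dots<j_k$.

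Now view the $D_t$ as disjoint cycles of $G$. For $t<u$, the cycle $D_t$ avoids $R_{j_u}$ because its height is less than $j_u$, and $D_u$ avoids $R_{j_t}$ because the vertices of height $j_t$ had been deleted. Hence the $k$ graphs $D_t\cup R_{j_t}$ are disjoint.

Each of them contains a long $S$-cycle. Indeed, as the segments form a forest, $D_t$ contains one of the mixed paths. As the mixed paths are disjoint, $D_t$ uses a segment at each vertex of $M$ that it visits. It follows that $D_t$ is not monochromatic and that it meets $R_{j_t}$ in at least two vertices. So $D_t$ contains a $V(R_{j_t})$-path with an edge whose colour differs from that of $R_{j_t}$. Closing this path with an arc of $R_{j_t}$ that meets $S$, we obtain an $S$-cycle with at least two colours, which must be long. We have found $k$ disjoint long $S$-cycles, a contradiction.

\medskip
Consequently, some set $Z'$ of fewer than $2N$ vertices meets all mixed $Y$-paths. Let $C$ be a long $S$-cycle that avoids $Z\cup Z'$. It meets $Y$ by Lemma~\ref{lem:cover}. If it did so in two or more vertices, it would split into plain $Y$-paths and be monochromatic, contrary to Lemma~\ref{lem:colour}. So $C$ has exactly one vertex in $Y$. Let $Y'$ be the set of all vertices of $Y$ that arise in this way, and fix such a cycle $C_y$ for each $y\in Y'$.

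As in~\cite{FH14,MNSW17}, we finish by showing that these cycles are disjoint. Suppose that $C_y$ meets $C_{y'}$, where $y\ne y'$. Follow $C_{y'}$ from $y'$ to the first vertex on $C_y$, and continue along either arc of $C_y$ to $y$. The two resulting $Y$-paths avoid $Z'$ and so are plain. Thus all edges of $C_y$ have the colour of $y$, again contrary to Lemma~\ref{lem:colour}.

Hence $|Y'|<k$, and $Z\cup Z'\cup Y'$ is a set of $O(k(\ell+\log k))$ vertices that meets every long $S$-cycle.
\end{proof}

\section{Conclusion}

The proof in Section~\ref{sec:proof} uses nothing about good paths except their size. It therefore shows, word for word, the following more general statement.

\begin{theorem}\label{thm:general}
Let $\mathcal P$ be any set of paths in a graph $G$, each with at most $\ell$ vertices. Then $G$ has $k$ disjoint cycles that each contain a member of $\mathcal P$, or some set of $O(\ell\cdot k\log k)$ vertices meets all such cycles.
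\end{theorem}

The weighted version of Theorem~\ref{thm:main} stated in~\cite{BJS18} is just as immediate. There the vertices have weights in $[0,\ell]$, and one asks for $S$-cycles of weight at least $\ell$. Call a path good if it meets $S$ and its weight lies in $[\ell,2\ell)$. The cycles in question are exactly those that contain a good path, and our set $X$ has weight at most $\ell|B|+2\ell m=O(\ell\cdot k\log k)$.

The bound in Theorem~\ref{thm:tight} is best possible up to a constant factor, even for $S=V(G)$. This is shown by the complete graph on $k\ell-1$ vertices and by cubic graphs of large girth; see~\cite{MNSW17}.

\medskip
We end with two questions.
\begin{enumerate}
\item Bruhn, Joos and Schaudt also give an algorithm for Theorem~\ref{thm:main} that is fixed-parameter tractable in $\ell$. We have not studied running times. How fast can a hitting set as in Theorem~\ref{thm:tight} be found?
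\item Ahn and Kwon~\cite{AK26} conjecture that the order $k(\ell+\log k)$ also suffices for induced packings of long $S$-cycles, where one deletes closed neighbourhoods. Is there a version of Lemma~\ref{lem:prune} for that setting?
\end{enumerate}

\end{document}
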